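\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\sc Proof.}}{\hfill\rule{6pt}{6pt}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Global bifurcation for singular Dirac systems\\ by a shooting argument\thanks{AMS Subject Classification: 34C23, 34B40, 34L40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of the global bifurcation theorem of Capietto, Dambrosio and Papini for singular Dirac systems on the half-line. Square integrability of a solution is first shown to be equivalent to a sign condition on two quadratic forms. The branches are then obtained from the Poincar\'e--Miranda theorem in the plane. The integrability assumptions of the original theorem are not needed.
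\end{abstract}

\noindent{\bf Keywords.} Dirac system, global bifurcation, rotation number, shooting method.

\section{Introduction}

The purpose of this paper is to give a short proof of a global bifurcation result (Theorem \ref{main}) for the system
\begin{equation}\label{NL}
Jz'+P(x)z=\lambda z+S(x,z)z,\qquad x>0,\quad z=(u,v)\in\R^2,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The matrices $P$ and $S$ are symmetric, and $P$ has a non-integrable singularity at zero. Writing $\tau z=Jz'+Pz$, we look for solutions in the space
\[
D_0=\{z\in L^2(0,+\infty)\cap AC_{\rm loc}(0,+\infty):\ \tau z\in L^2(0,+\infty)\},
\]
normed by $\|z\|_0^2=\|z\|_{L^2}^2+\|\tau z\|_{L^2}^2$. The model for $\tau$ is the radial Dirac operator with potential $V$ and anomalous magnetic moment $\mu_a$ (cf.\ \cite{Th}), for which
\begin{equation}\label{radial}
P(x)=\begin{pmatrix}-1+V(x)&-k/x-\mu_aV'(x)\\ -k/x-\mu_aV'(x)&1+V(x)\end{pmatrix},\qquad k\in\Z\setminus\{0\}.
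\end{equation}

Global branches with prescribed nodal properties go back to P. Rabinowitz \cite{Ra}. For planar systems, rotation numbers were used to the same end by J. Ward \cite{Wa}. Dirac systems on the half-line were treated by A. Capietto--W. Dambrosio \cite{CD} when zero is a regular endpoint, and by A. Capietto--W. Dambrosio--D. Papini \cite{CDP} in the singular case. More recently, I. Longo--C. P\"otzsche--R. Skiba \cite{LPS} have obtained global alternatives for differentiable systems on the real line, by means of exponential dichotomies and the parity of Fredholm operators.

The result we prove is the main theorem of \cite{CDP}, in its final form (Theorems 4.3 and 4.8 in the arXiv version). It says that from each eigenvalue in the spectral gap there emanates a branch which carries a constant nodal index and which either is unbounded or approaches an end of the gap. The only earlier proof known to us is the original one. It uses Levinson's asymptotic integration theory, a Green function coming from a dichotomy, the self-adjointness and essential spectrum of $\tau$, and the compactness of the Nemitskii operator, and it concludes with an abstract bifurcation theorem of C. Stuart \cite{St}. None of these is used here, and no result of \cite{CDP} is assumed.

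In Section \ref{s2} we establish one differential inequality at each endpoint (Lemma \ref{ineq}). It follows that a solution lies in $L^2$ exactly when it stays in prescribed quadrants near zero and near infinity (Lemma \ref{sign}). This condition passes to pointwise limits, and the nodal index just counts the half-turns between the two quadrants. In Section \ref{s3} the same inequality gives the embedding $D_0\subset L^\infty$.

In Subsection \ref{s41} we describe solutions by three real parameters. We shoot on $[1/n,n]$, with the boundary directions of the given eigenfunction, and let $n\to+\infty$ (Proposition \ref{cross}). Apart from the basic theory of the Cauchy problem, we need only the Poincar\'e--Miranda theorem on a rectangle and Whyburn's separation lemma. Subsection \ref{s42} deals with the example \eqref{radial}.

The individual ideas have well-known sources. Monotone quadratic forms are a classical way of expressing hyperbolicity (cf.\ the book by W. Coppel \cite{Co}), and for the angular coordinate we refer to J. Weidmann \cite{We}. Exhaustion by bounded intervals was used in global bifurcation by J. Toland \cite{To}, among others. Boundary conditions taken from an $L^2$ solution appear in the linear theory of G. Stolz--J. Weidmann \cite{SW}. Miranda's theorem is applied to phase angles in \cite{CDPo}, and the use of Whyburn's lemma follows \cite{Ra}. The index, and its definition through the linear system with frozen coefficient $S(x,z(x))$, are due to \cite{CD,CDP}.

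Throughout, $M^2_S$ is the space of real symmetric $2\times2$ matrices with the operator norm, $|\cdot|$ is the Euclidean norm, and $e(\theta)=(\cos\theta,\sin\theta)$.

\section{Linear systems}\label{s2}

Let $P\in C((0,+\infty),M^2_S)$ satisfy the following conditions, which are in force in the whole paper:
\begin{description}
\item{$({\cal P}_1)$} $P(x)\to P_\infty=\diag(\mu^-,\mu^+)$ as $x\to+\infty$, where $\mu^-<\mu^+$;
\item{$({\cal P}_2)$} $x^\beta P(x)\to P^*$ as $x\to0^+$, for some $\beta\ge1$ and $P^*\in M^2_S$;
\item{$({\cal P}_3)$} $\det P^*<-1/4$ if $\beta=1$, and $\det P^*<0$ if $\beta>1$.
\end{description}
These are the hypotheses of \cite{CDP}, without the integrability conditions imposed there on $P-P_\infty$ and $x^\beta P-P^*$. Put $\Lambda=(\mu^-,\mu^+)$.

Fix a compact interval $I\subset\Lambda$ and a bounded function $\omega\ge0$ on $(0,+\infty)$ which tends to zero at infinity. We study all the systems
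\begin{equation}\label{L}
Jz'+H(x)z=0,\qquad H(x)=P(x)-\lambda\,{\rm Id}-W(x),
\end{equation}
for which
\begin{equation}\label{adm}
\lambda\in I,\qquad W\in C((0,+\infty),M^2_S),\qquad \|W(x)\|\le\omega(x)\quad\forall\ x>0.
\end{equation}

\subsection{Estimates at the endpoints}

Since $\det P^*<0$, there is a rotation $O$, of angle $\varphi$, such that $O^TP^*O=\diag(-\sigma_1,\sigma_2)$ with $\sigma_1,\sigma_2>0$. For $z=(u,v)$ we write $(\tilde u,\tilde v)=O^Tz$ and introduce the quadratic forms
\[
q_0=\tilde u\tilde v,\qquad q_\infty=uv .
\]
Both are bounded in absolute value by $|z|^2/2$. When they are evaluated along a function $z(x)$, we write $q_0(x)$ and $q_\infty(x)$.

\begin{lemma}\label{ineq}
There exist $c>0$ and $0<a<1<b$, depending only on $P$, $I$ and $\omega$, with the following property. If \eqref{adm} holds, $z\in AC_{\rm loc}(0,+\infty)$ and $f=Jz'+Hz$, then
\begin{align}
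q_0'&\ge \frac{|q_0|}{x}+c\,\frac{|z|^2}{x^\beta}-|z||f|&&\text{a.e.\ in }(0,a],\label{i0}\\
q_\infty'&\ge c|z|^2-|z||f|&&\text{a.e.\ in }[b,+\infty).\label{iinf}
\end{align}
\end{lemma}

\begin{proof}
Take $c>0$ such that $2c$ is smaller than $\sigma_1$, $\sigma_2$ and the distance from $I$ to $\{\mu^-,\mu^+\}$, and set $\kappa=2\sqrt{(\sigma_1-2c)(\sigma_2-2c)}$. If $\beta=1$, then $\sigma_1\sigma_2>1/4$, and we take $c$ so small that $\kappa\ge1$. We can now choose $a<1<b$ such that, for all $\lambda$ and $W$ as in \eqref{adm},
\[
\|x^\beta H-P^*\|\le c\ \text{ and }\ \kappa x^{1-\beta}\ge1\ \text{ in }(0,a],\qquad
\|H-(P_\infty-\lambda\,{\rm Id})\|\le c\ \text{ in }[b,+\infty).
\]
We have $z'=J(Hz-f)$, and the gradient of $uv$ is $(v,u)$, of length $|z|$. Hence in $[b,+\infty)$
\[
q_\infty'\ge(\lambda-\mu^-)u^2+(\mu^+-\lambda)v^2-c|z|^2-|z||f|,
\]
which gives \eqref{iinf}. As $O$ commutes with $J$, the same computation in the coordinates $(\tilde u,\tilde v)$ shows that in $(0,a]$
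\[
q_0'\ge x^{-\beta}\big(\sigma_1\tilde u^2+\sigma_2\tilde v^2-c|z|^2\big)-|z||f|.
\]
Since $(\sigma_1-2c)\tilde u^2+(\sigma_2-2c)\tilde v^2\ge\kappa|q_0|$, we obtain \eqref{i0}.
\end{proof}

\begin{lemma}\label{sign}
Assume \eqref{adm} and let $z$ be a solution of \eqref{L}. Then $xq_0(x)$ is nondecreasing in $(0,a]$ and $q_\infty(x)$ is nondecreasing in $[b,+\infty)$. Moreover, $z\in L^2(0,+\infty)$ if and only if
\begin{equation}\label{Q}
q_0\ge0\ \text{ in }(0,a],\qquad q_\infty\le0\ \text{ in }[b,+\infty).
\end{equation}
In this case
\begin{equation}\label{tails}
\int_0^a\frac{|z|^2}{t^\beta}\,dt\le\frac{|z(a)|^2}{2c},\qquad
\int_x^{+\infty}|z|^2\,dt\le\frac{|z(b)|^2}{2c}\exp(-2c(x-b))\quad\forall\ x\ge b.
\end{equation}
\end{lemma}

\begin{proof}
The monotonicity follows from Lemma \ref{ineq} with $f=0$, because $(xq_0)'\ge q_0+|q_0|\ge0$.

If $q_0(x_1)<0$ for some $x_1\le a$, then $|q_0(x)|\ge x_1|q_0(x_1)|/x$ in $(0,x_1]$. If $q_\infty(x_1)>0$ for some $x_1\ge b$, then $q_\infty\ge q_\infty(x_1)$ in $[x_1,+\infty)$. In both cases $z\notin L^2$.

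Conversely, assume \eqref{Q}. Integration of \eqref{i0} gives the first estimate in \eqref{tails}, and integration of \eqref{iinf} gives $c\int_x^{+\infty}|z|^2\le-q_\infty(x)$. Since $q_\infty'\ge c|z|^2\ge-2cq_\infty$, we also have $-q_\infty(x)\le-q_\infty(b)\exp(-2c(x-b))$. This proves the second estimate, and so $z\in L^2$.
\end{proof}

\subsection{The rotation number}

A nontrivial solution of \eqref{L} never vanishes, so it can be written as $z=\rho\,e(\theta)$ with $\rho>0$ and $\theta$ of class $C^1$. In these coordinates \eqref{L} reads
\begin{equation}\label{polar}
\rho'=\rho\,\langle JHe(\theta),e(\theta)\rangle,\qquad \theta'=-\langle He(\theta),e(\theta)\rangle .
\end{equation}
Set
\[
\theta_0=\varphi+\arctan\sqrt{\frac{\sigma_1}{\sigma_2}},\qquad
\theta_\infty(\lambda)=\pi-\arctan\sqrt{\frac{\lambda-\mu^-}{\mu^+-\lambda}}\in\Big(\frac\pi2,\pi\Big).
\]
Adding a multiple of $\pi$ to $\varphi$, we may suppose that $\theta_0\in[0,\pi)$.

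\begin{proposition}\label{angle}
Assume \eqref{adm} and let $z=\rho\,e(\theta)\in L^2(0,+\infty)$ be a nontrivial solution of \eqref{L}. There are unique integers $m_0,m_\infty$ such that
\begin{equation}\label{quad}
\theta-m_0\pi\in[\varphi,\varphi+\pi/2]\ \text{ in }(0,a],\qquad
\theta-m_\infty\pi\in[\pi/2,\pi]\ \text{ in }[b,+\infty).
\end{equation}
Moreover, $\theta(0^+)=\theta_0+m_0\pi$ and $\theta(+\infty)=\theta_\infty(\lambda)+m_\infty\pi$.
\end{proposition}

\begin{proof}
We have $2q_0=\rho^2\sin2(\theta-\varphi)$ and $2q_\infty=\rho^2\sin2\theta$. Thus \eqref{quad} follows from \eqref{Q} and the continuity of $\theta$.

By \eqref{polar}, as $x\to+\infty$,
\[
\theta'=h(\theta)+o(1),\qquad h(s)=(\lambda-\mu^-)\cos^2s-(\mu^+-\lambda)\sin^2s .
\]
The $\pi$-periodic function $h$ is strictly increasing in $[\pi/2,\pi]$ and vanishes at $\theta_\infty(\lambda)$. Let $d=|\theta-m_\infty\pi-\theta_\infty(\lambda)|$ and $\epsilon>0$. There are then $\delta>0$ and $x_1\ge b$ such that $d'(x)\ge\delta$ whenever $x\ge x_1$ and $d(x)\ge\epsilon$. If one such point existed, $d$ would increase from there on without bound, against \eqref{quad}. Hence $d\to0$.

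As $x\to0^+$ we have $x^\beta\theta'=\sigma_1\cos^2(\theta-\varphi)-\sigma_2\sin^2(\theta-\varphi)+o(1)$. The main term is strictly decreasing in $[\varphi,\varphi+\pi/2]$ and vanishes at $\theta_0$. So $d=|\theta-m_0\pi-\theta_0|$ satisfies $d'\le-\delta x^{-\beta}$, for some $\delta>0$, whenever $x$ is small and $d(x)\ge\epsilon$. Since $x^{-\beta}$ is not integrable at zero, the same argument, with $x$ decreasing, gives $d\to0$.
\end{proof}

\begin{definition}\label{index}
For $z$ as in Proposition \ref{angle}, the rotation number and the index of $z$ are
\[
\rot(z)=\frac{\theta(+\infty)-\theta(0^+)}{\pi},\qquad
i(z)=m_\infty-m_0=\rot(z)-\frac{\theta_\infty(\lambda)-\theta_0}{\pi}.
\]
\end{definition}

These numbers do not depend on $I$, $\omega$, $a$, $b$ or the determination of $\theta$. They do not change when $z$ is multiplied by a nonzero constant.

\begin{remark}\label{same}\rm
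The difference $\rot(z)-i(z)$ lies in $(0,1)$ if $\theta_0\in(0,\pi/2)$, and in $(-1/2,1/2)$ if $\theta_0\in(\pi/2,\pi)$. So $i(z)$ is the integer part of $\rot(z)$ in the first case and of $\rot(z)+1/2$ in the second. This is how the index is defined in \cite{CDP}. Definition \ref{index} also covers $\theta_0=0$ and $\theta_0=\pi/2$.
\end{remark}

\section{The linear operator and its eigenvalues}\label{s3}

Let $A_0$ be the operator $\tau$ with domain $D_0$. We need two facts about it.

\begin{proposition}\label{embed}
There exists $C_0>0$ such that $\|z\|_{L^\infty}\le C_0\|z\|_0$ for every $z\in D_0$.
\end{proposition}

\begin{proof}
We denote by $C$ various constants independent of $z$. Fix $\lambda\in\Lambda$ and apply Lemma \ref{ineq} with $I=\{\lambda\}$, $\omega=0$ and $f=\tau z-\lambda z$. Let $N=\int_0^{+\infty}|z||f|$, so that $N\le C\|z\|_0^2$. From $z'=J(Pz-\tau z)$ we get
\begin{equation}\label{mod}
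\big|(|z|^2)'\big|\le C(1+x^{-\beta})|z|^2+2|z||\tau z| .
\end{equation}
As $\liminf_{x\to+\infty}|z(x)|=0$, integration of \eqref{mod} gives $|z(x)|^2\le C\|z\|_0^2$ for $x\ge a$.

In $(0,a]$, \eqref{i0} implies $(xq_0)'\ge-x|z||f|$. Since $q_0$ is integrable, $xq_0(x)\to0$ along some sequence tending to zero. Therefore $xq_0(x)\ge-xN$, that is, $q_0\ge-N$ in $(0,a]$. Integrating \eqref{i0} itself, we find
\[
c\int_0^ax^{-\beta}|z|^2\,dx\le q_0(a)+2N\le C\|z\|_0^2 .
\]
So the integral over $(0,a)$ of the right-hand side of \eqref{mod} is at most $C\|z\|_0^2$, and the bound for $|z|^2$ extends to $(0,a]$.
\end{proof}

\begin{proposition}\label{eig}
The eigenvalues of $A_0$ in $\Lambda$ are simple. If $\gamma_1<\gamma_2$ are two of them, with eigenfunctions $z_1$ and $z_2$, then $i(z_1)<i(z_2)$.
\end{proposition}

\begin{proof}
By Lemma \ref{sign}, the solution with $z(b)=(1,1)$ is not in $L^2$. This proves simplicity.

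The rest is a Sturm comparison. Choose the signs and the angles of $z_1$ and $z_2$ so that both angles tend to $\theta_0$ at zero, and let $d$ be the angle of $z_2$ minus that of $z_1$. The Wronskian $w=\langle z_1,Jz_2\rangle$ satisfies
\[
w=|z_1||z_2|\sin d,\qquad w'=(\gamma_2-\gamma_1)|z_1||z_2|\cos d .
\]
Near zero, $w$ is strictly increasing and $x^{-\beta}w$ is integrable by \eqref{tails}. Hence $w(0^+)=0$, and $d>0$ for small $x$. By \eqref{polar}, $d'=\gamma_2-\gamma_1>0$ at any zero of $d$, so $d$ stays positive. Thus
\[
0\le d(+\infty)=\pi\big(i(z_2)-i(z_1)\big)+\theta_\infty(\gamma_2)-\theta_\infty(\gamma_1),
\]
and the claim follows because $\theta_\infty$ is strictly decreasing.
\end{proof}

\section{The nonlinear problem}

\subsection{The global branches}\label{s41}

As in \cite{CDP}, let $S\in C((0,+\infty)\times\R^2,M^2_S)$ satisfy:
\begin{description}
\item{$({\cal S}_1)$} $|S_{jl}(x,z)|\le\alpha(x)\eta_{jl}(z)$ for $j,l=1,2$, where $\eta_{jl}\in C(\R^2)$, $\eta_{jl}(0)=0$, $\alpha\in L^\infty(0,+\infty)$ and $\alpha(x)\to0$ as $x\to+\infty$;
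\item{$({\cal S}_2)$} $S(x,\cdot)$ is Lipschitz continuous on each compact subset of $\R^2$, uniformly in $x>0$.
\end{description}
Let $\Sigma\subset D_0\times\Lambda$ be the set of solutions $(z,\lambda)$ of \eqref{NL} with $z\ne0$, and put
\[
\Sigma'=\Sigma\cup\{(0,\lambda):\ \lambda\in\Lambda\text{ is an eigenvalue of }A_0\}.
\]
By $({\cal S}_1)$ we have $S(x,0)=0$, and for every $R>0$ the continuous function
\[
\omega_R(x)=\max_{|z|\le R}\|S(x,z)\|
\]
is bounded and tends to zero at infinity. If $(z,\lambda)\in\Sigma$, then $z$ is bounded by Proposition \ref{embed}. So Section \ref{s2} applies with $W(x)=S(x,z(x))$, and we set $i(z,\lambda)=i(z)$. For an eigenvalue $\lambda$, we let $i(0,\lambda)$ be the index of its eigenfunctions. By Remark \ref{same}, the map $i:\Sigma'\to\Z$ is the functional of \cite{CDP}.

\medskip
We first describe the bounded parts of $\Sigma'$ by finitely many parameters. Fix $M>0$ and a compact interval $I\subset\Lambda$, and let
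\[
\Sigma'_{M,I}=\{(z,\lambda)\in\Sigma':\ \|z\|_0\le M,\ \lambda\in I\}.
\]
Put $R=C_0M$ and take $c,a,b$ from Lemma \ref{ineq} with $\omega=\omega_R$. For $\lambda\in\R$ consider the nonlinear system in the unknowns $(\rho,\theta)$ obtained from \eqref{polar} by setting
\begin{equation}\label{trunc}
H=P(x)-\lambda\,{\rm Id}-S\big(x,\min\{|\rho|,R\}\,e(\theta)\big).
\end{equation}
Its right-hand side is locally Lipschitz in $(\rho,\theta,\lambda)$, and $H$ is bounded when $(x,\lambda)$ ranges in a compact set. Hence Cauchy problems have unique solutions on all of $(0,+\infty)$. These depend continuously on the data and on $\lambda$, uniformly on compact intervals. Either $\rho$ never vanishes, or $\rho\equiv0$; in the latter case
\begin{equation}\label{lin}
\theta'=\lambda-\langle P(x)e(\theta),e(\theta)\rangle .
\end{equation}

Let $X$ be the set of solutions $p=(\rho,\theta,\lambda)$ with $\rho\ge0$ and $\lambda\in\R$, the angle being taken modulo $2\pi$. Through $(\rho(a),\theta(a),\lambda)$ we identify $X$ with the metric space $[0,+\infty)\times(\R/2\pi\Z)\times\R$. For $p\in X$ put
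\[
W_p(x)=S\big(x,\min\{\rho(x),R\}\,e(\theta(x))\big),\qquad z_p=\rho\,e(\theta),
\]
and let $y_p$ be the solution of the linear system \eqref{L}, with $W=W_p$, such that $y_p(a)=e(\theta(a))$. By \eqref{polar}, $\theta$ is an angle of $y_p$ and $z_p=\rho(a)y_p$. Note that $\|W_p\|\le\omega_R$, and that $y_p\ne0$ even when $z_p=0$. Define
\[
Z=\{p\in X:\ \lambda\in I,\ y_p\in L^2(0,+\infty)\}.
\]
Since $\tau z_p=\lambda z_p+W_pz_p$, we have $z_p\in D_0$ for $p\in Z$. Finally, set
\[
\Phi:Z\to D_0\times I,\quad\Phi(p)=(z_p,\lambda),\qquad Z_M=\{p\in Z:\ \|z_p\|_0\le M\}.
\]

\begin{lemma}\label{param}
The set $Z$ is closed in $X$, the map $\Phi$ is continuous, $Z_M$ is compact and $\Phi(Z_M)=\Sigma'_{M,I}$. Moreover, $i$ is continuous on $\Sigma'_{M,I}$.
\end{lemma}

\begin{proof}
When $\lambda\in I$, Lemma \ref{sign} says that $p\in Z$ if and only if $y_p$ satisfies \eqref{Q}. This is a closed condition.

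Let $p_n\to p$ in $Z$. Then $z_{p_n}\to z_p$ uniformly on compact intervals. By \eqref{tails}, the integrals of $|z_{p_n}|^2$ over $(0,\epsilon)$ and $(1/\epsilon,+\infty)$ tend to zero with $\epsilon$, uniformly in $n$. Hence $z_{p_n}\to z_p$ in $L^2$. The matrices $W_{p_n}$ are uniformly bounded and converge pointwise to $W_p$. By dominated convergence,
\[
W_{p_n}z_{p_n}-W_pz_p=W_{p_n}(z_{p_n}-z_p)+(W_{p_n}-W_p)z_p\to0\quad\text{in }L^2.
\]
So $\tau z_{p_n}\to\tau z_p$ in $L^2$, and $\Phi$ is continuous.

In particular $Z_M$ is closed. On $Z_M$ we have $\rho\le R$ by Proposition \ref{embed}. Hence $Z_M$ is compact, and on it the truncation in \eqref{trunc} has no effect. If $p\in Z_M$ and $\rho>0$, then $\Phi(p)\in\Sigma$. If $\rho\equiv0$, then $W_p=0$ and $y_p$ is an eigenfunction of $A_0$ for $\lambda$. Thus $\Phi(Z_M)\subset\Sigma'_{M,I}$, and $i(\Phi(p))=i(y_p)$ in both cases.

Conversely, let $(z,\lambda)\in\Sigma'_{M,I}$. If $z\ne0$, then $|z|\le R$ and the polar coordinates of $z$ give a preimage in $Z_M$. If $z=0$, we take $\rho\equiv0$ and the angle of an eigenfunction.

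Finally, $i(y_p)$ is determined through \eqref{quad} by $\theta(a)$ and $\theta(b)$. The intervals which correspond there to different integers are at distance at least $\pi/2$, so $i(y_p)$ is locally constant on $Z$. Therefore each level set of $i$ in $\Sigma'_{M,I}$, as well as its complement, is the image under $\Phi$ of a compact set. Both are closed, so $i$ is continuous.
\end{proof}

We shall use the following two classical facts.
\begin{description}
\item{(W)} (Whyburn \cite{Wh}) Let $Y$ be a compact metric space and let $B\subset Y$ be closed. If the connected component of a point $p\in Y$ does not meet $B$, then some open and closed subset of $Y$ contains $p$ and does not meet $B$.
\item{(PM)} (Poincar\'e--Miranda \cite{Mi}) Let $G,\Theta$ be continuous real functions on $[r_0,r_1]\times[t_0,t_1]$. If $G(r_0,\cdot)\le0\le G(r_1,\cdot)$ and $\Theta(\cdot,t_0)\le0\le\Theta(\cdot,t_1)$, then $G$ and $\Theta$ have a common zero.
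\end{description}

\begin{proposition}\label{cross}
Let $\gamma\in\inte I$ be an eigenvalue of $A_0$, let $\vartheta$ be an angle of an eigenfunction $z_\gamma$, and let $p_\gamma=(0,\vartheta,\gamma)\in Z_M$. Then the connected component of $p_\gamma$ in $Z_M$ meets the set
\[
B=\{p\in Z_M:\ \|z_p\|_0=M\ \text{ or }\ \lambda\in\partial I\}.
\]
\end{proposition}

\begin{proof}
1. Suppose not. By (W) there is a compact set $K\subset Z_M\setminus B$, open in $Z_M$, with $p_\gamma\in K$. The set
\[
Z\setminus K=(Z_M\setminus K)\cup\{p\in Z:\ \|z_p\|_0\ge M\}
\]
is closed in $X$. Hence
\[
E=(Z\setminus K)\cup\{p\in X:\ \lambda\notin\inte I\ \text{ or }\ \rho(a)\ge R+1\}
\]
is closed and disjoint from $K$. The continuous function
\[
G(p)=\dist(p,K)-\dist(p,E),\qquad p\in X,
\]
is negative on $K$ and positive on $E$. In particular, $G$ has no zero in $Z$. We reach a contradiction by producing one.

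\smallskip\noindent
2. Fix an integer $n>\max\{1/a,b\}$. For $r\ge0$ and $|t|\le\pi/2$, let $p(r,t)\in X$ be the solution with
\[
\rho(1/n)=r\cos t,\qquad\theta(1/n)=\vartheta(1/n),\qquad\lambda=\gamma+r\sin t .
\]
Using the real-valued angle with this initial value, put $\Theta(r,t)=\theta(n)-\vartheta(n)$.

For $t=\pm\pi/2$ we have $\rho\equiv0$. Then $\theta$ solves \eqref{lin} with $\lambda=\gamma\pm r$, while $\vartheta$ solves it with $\lambda=\gamma$. The comparison theorem for scalar equations gives
\[
\Theta(r,-\pi/2)\le0\le\Theta(r,\pi/2).
\]
For $r=0$ we have $p(0,t)=p_\gamma$, so $G(p(0,t))<0$. For large $r$ we have $p(r,t)\in E$, and so $G(p(r,t))>0$, for all $t$. Indeed, if $\lambda\in I$, then $r\cos t\ge r-|I|$ and $|\rho'|\le L_n\rho$ in $[1/n,a]$, with $L_n$ independent of $r$ and $t$. Hence $\rho(a)\ge(r-|I|)\exp(-L_n)\ge R+1$ when $r$ is large.

By (PM), there exists $p_n=(\rho_n,\theta_n,\lambda_n)\in X$ such that
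\begin{equation}\label{pn}
G(p_n)=0,\qquad\theta_n(1/n)=\vartheta(1/n),\qquad\theta_n(n)=\vartheta(n).
\end{equation}

\smallskip\noindent
3. As $p_n\notin E$, we have $\lambda_n\in I$ and $\rho_n(a)<R+1$. So a subsequence converges to some $p=(\rho,\theta,\lambda)\in X$, with $\lambda\in I$ and $G(p)=0$.

The eigenfunction $z_\gamma$ satisfies \eqref{Q}. By \eqref{pn}, $y_{p_n}$ has the direction of $z_\gamma$ at $1/n$ and at $n$. Hence $q_0(1/n)\ge0$ and $q_\infty(n)\le0$ along $y_{p_n}$, and the monotonicity in Lemma \ref{sign} yields
\[
q_0\ge0\ \text{ in }[1/n,a],\qquad q_\infty\le0\ \text{ in }[b,n]
\]
along $y_{p_n}$. Passing to the limit at each fixed $x$, we see that $y_p$ satisfies \eqref{Q}. Thus $p\in Z$ and $G(p)=0$, which is the required contradiction.
\end{proof}

We can now prove the bifurcation theorem.

\begin{theorem}\label{main}
Assume $({\cal P}_1)$--$({\cal P}_3)$, $({\cal S}_1)$ and $({\cal S}_2)$. Let $\gamma\in\Lambda$ be an eigenvalue of $A_0$ with eigenfunction $z_\gamma$, and let $C_\gamma$ be the connected component of $(0,\gamma)$ in $\Sigma'$. Then at least one of the following holds:
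\begin{description}
\item{(1)} $C_\gamma$ is unbounded in $D_0\times\Lambda$;
\item{(2)} $\sup\{\lambda:(z,\lambda)\in C_\gamma\}=\mu^+$ or $\inf\{\lambda:(z,\lambda)\in C_\gamma\}=\mu^-$.
\end{description}
Moreover,
\begin{equation}\label{const}
i(z,\lambda)=i(z_\gamma)\qquad\forall\ (z,\lambda)\in C_\gamma .
\end{equation}
The set $C_\gamma$ is closed in $D_0\times\Lambda$. Its points other than $(0,\gamma)$ are nontrivial solutions of \eqref{NL}, and they accumulate at $(0,\gamma)$.
\end{theorem}

\begin{proof}
If both (1) and (2) fail, we can choose $M$ and $I$ so that $\|z\|_0<M$ and $\lambda\in\inte I$ on $C_\gamma$. By Lemma \ref{param}, $\Phi$ maps the component of $p_\gamma$ in $Z_M$ into $C_\gamma$. By Proposition \ref{cross}, the image contains a point with $\|z\|_0=M$ or $\lambda\in\partial I$. This is a contradiction.

Every point of $D_0\times\Lambda$ has a neighbourhood whose intersection with $\Sigma'$ is one of the compact sets $\Sigma'_{M,I}$. Therefore $\Sigma'$, and with it $C_\gamma$, is closed in $D_0\times\Lambda$. For the same reason $i:\Sigma'\to\Z$ is continuous, by Lemma \ref{param}, and \eqref{const} follows. By \eqref{const} and Proposition \ref{eig}, $C_\gamma$ contains no point $(0,\gamma')$ with $\gamma'\ne\gamma$. Finally, $C_\gamma$ is connected and is not a single point, so $(0,\gamma)$ is not isolated in it.
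\end{proof}

\subsection{The radial Dirac system}\label{s42}

We close by checking the hypotheses for the matrix \eqref{radial} and a nonlinearity of Soler type,
\begin{equation}\label{soler}
S(x,z)=g(x)\,F\Big(\frac{u^2-v^2}{4\pi x^2}\Big)\diag(1,-1).
\end{equation}
The derivation of this system from the Dirac equation in $\R^3$ is described in \cite[Subsection 4.2]{CDP}.

\begin{corollary}
Let $V\in C^1(0,+\infty)$ be such that $V$ and $\mu_aV'$ tend to zero at infinity. Assume that, as $x\to0^+$, one of the following holds:
\begin{description}
\item{(a)} $\mu_a=0$ and $xV(x)\to\ell$, with $\ell^2<k^2-1/4$;
\item{(b)} $\mu_a\ne0$ and, for some $\beta>1$, $x^\beta V(x)\to0$ and $x^\beta V'(x)\to\ell\in\R\setminus\{0\}$.
\end{description}
Let $F:\R\to\R$ be Lipschitz continuous with $F(0)=0$. Let $g\in C(0,+\infty)$ be such that $g(x)/x^2$ is bounded and tends to zero at infinity. Then the conclusions of Theorem \ref{main} hold for $P$ and $S$ given by \eqref{radial} and \eqref{soler}, with $\Lambda=(-1,1)$.
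\end{corollary}

\begin{proof}
Condition $({\cal P}_1)$ is clear. In case (a), $({\cal P}_2)$ holds with $\beta=1$ and $\det P^*=\ell^2-k^2<-1/4$. In case (b), it holds with $\det P^*=-\mu_a^2\ell^2<0$. If $L$ is a Lipschitz constant of $F$ and $\alpha(x)=L|g(x)|/(4\pi x^2)$, then
\[
\|S(x,z_1)-S(x,z_2)\|\le\alpha(x)\,(|z_1|+|z_2|)\,|z_1-z_2| .
\]
Together with $S(x,0)=0$, this gives $({\cal S}_1)$ and $({\cal S}_2)$.
\end{proof}

The conditions on $g$ and $F$ differ from those printed for this application in the arXiv version of \cite{CDP}. The latter allow $F(s)=s$ and $g(0^+)\ne0$. In that case $({\cal S}_1)$ fails, so it lies outside the bifurcation theorem, and we make no claim about it.

\end{document}
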